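\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\on}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{Entropy of Summation Operators\\ with Kernels of Bounded Rank--Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifshits and Linde estimated the entropy numbers of summation operators on trees whose kernel is a product of two weights. We remove the product form. For every kernel of rank--width at most $r$ and all $1\le p,q\le\infty$ we determine the entropy numbers from $\ell_p(T)$ to $\ell_q(T)$ up to a factor depending only on $r$. No sign, monotonicity or growth condition is needed. The main tool is a pair of bounds in terms of the number of disjointly supported images. For $p=1$ both bounds are attained, for every $r$. The results apply to iterated summation on trees and to summation on partially ordered sets. There the theory extends to a subgraph--closed class of cover graphs if and only if the class has bounded treewidth.
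\end{abstract}

\section{Introduction}

The starting point of this work is the article \cite{LL1} by Lifshits and Linde. Let $T$ be a rooted tree with its natural order $\preceq$. They ask how the compactness of a Volterra--type operator
\begin{equation}\label{volt}
(Vx)(t)=\sum_{s\succeq t}k(t,s)x(s),\qquad t\in T,
\end{equation}
from $\ell_1(T)$ to $\ell_q(T)$ depends on the kernel and on the tree. Regarding general kernels as out of reach, they study the operators $V_{\alpha,\sigma}$ with $k(t,s)=\alpha(t)\sigma(s)$, where the weights are positive and $\sigma$ is non--increasing. Their main result \cite[Theorems 4.4, 5.3 and 5.4]{LL1} relates the entropy numbers to the covering numbers of a metric $d$ on $T$. For instance, if $1<q\le2$, then
\begin{equation}\label{LL}
N(T,d,\eps)\approx\eps^{-a}|\log\eps|^b\quad\text{implies}\quad
e_n(V_{\alpha,\sigma})\approx n^{-1/a-1/q'}(\log n)^{b/a}.
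\end{equation}
Exponential growth of $N(T,d,\eps)$ is covered as well, apart from a critical case. For $q>2$ their upper and lower bounds differ.

The critical case was settled for $1<q\le 2$ in \cite{LL2}, following \cite{Lif}. Vasil'eva \cite{V1,V2} treated summation from $\ell_p$ to $\ell_q$, including limiting cases, under regularity assumptions on the tree and the weights. Her method also covers weighted Sobolev classes. The summation operators on trees in all these papers have product kernels.

Our aim is to dispense with the product form. For the operator \eqref{volt} it will be enough that
\begin{equation}\label{rank}
\operatorname{rank}\big(k(t,s)\big)_{t\preceq v\preceq s}\le r\qquad\text{for every }v\in T.
\end{equation}
This holds for all kernels $\sum_{i\le r}\alpha_i(t)\sigma_i(s)$ with arbitrary real weights, and for $r$--fold summation. In fact we need neither the Volterra form nor a tree order, but only that $k$ has \emph{rank--width} at most $r$, as defined in Section \ref{s:ker}.

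Let $1\le p,q\le\infty$ and $\ga:=1/p-1/q$. Denote by $B$ the closed unit ball of $\ell_p(T)$, and by $H(\eps)=H(V,\eps)$ the logarithm of the least number of closed $\eps$--balls of $\ell_q(T)$ that cover $V(B)$. Thus
\[
e_n(V)=\inf\{\eps>0:H(\eps)\le n-1\}.
\]
The covering numbers are replaced by the following quantity. Let $M(\eps)=M(V,\eps)$ be the supremum of all $m\ge0$ for which there are $x_1,\dots,x_m$ such that
\begin{equation}\label{M}
\Big\|\sum_i c_ix_i\Big\|_p\le\norm c_p\ \ (c\in\R^m),\qquad \norm{Vx_i}_q>\eps,\qquad
\text{the $Vx_i$ have disjoint supports.}
\end{equation}
For $p=1$ the first condition just says that $x_i\in B$. With $l,m\in\N$ and $\sup\emptyset=0$, put
\[
h_r(\eps):=\sup\Big\{\,l\Big(r+\log\frac ml\Big):\ l\le m\le M(\eps l^\ga)\Big\}.
\]
We show in Theorems \ref{t:up} and \ref{t:low} that every kernel of rank--width at most $r$ satisfies
\begin{equation}\label{main}
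c\int_{C\eps}^\infty h_1(u)\,\frac{du}u\ \le\ H(\eps)\ \le\ C\int_{c\eps}^\infty h_r(u)\,\frac{du}u ,\qquad\eps>0,
\end{equation}
with absolute constants. Since $h_r\le rh_1$, the two sides have the same form. For $p=1$ neither side can be improved, whatever $r$ and the function $M$ are (Theorem \ref{t:sharp}).

In terms of $e_n(V)$, estimate \eqref{main} leaves a constant factor in the index $n$, which matters for fast decay. Theorem \ref{t:det} removes it. There we add to $h_1$ a term built from determinants and obtain every $e_n(V)$ up to a factor $(2r)^C$.

In Section \ref{s:l1} we return to $p=1$ and extend \eqref{LL} and its exponential counterparts to all kernels of finite rank--width and all $1<q<\infty$, the critical case included. Section \ref{s:ex} treats iterated summation. In Section \ref{s:poset} we replace the tree by a partially ordered set and identify exactly the subgraph--closed classes of cover graphs to which the theory extends. Section \ref{s:open} lists what remains open.

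Several ideas come from earlier work. Partitions adapted to the argument $x$ go back to Birman and Solomyak \cite{BS}. Heavy and light sets were introduced for this problem in \cite{Lif,LL2}, and cutting each scale in proportion to its mass appears in \cite{V1}. The comparison of partitions with packings of subtrees is due to Evans, Harris and Lang \cite{EHL}. What makes general kernels accessible here is that we work on subspaces where $V$ commutes with the partition, so that no approximating operator has to be written down.

All spaces are real and $\log=\log_2$. The letters $c,C$ denote positive absolute constants, except in Sections \ref{s:l1} and \ref{s:ex}, where they and the symbols $\lesssim,\gtrsim,\approx$ may depend on the operator and the exponents.

\section{Kernels and Hierarchies}\label{s:ker}

Let $T$ be a finite or countable set and $k:T\times T\to\R$. We assume that the series $(Vx)(t)=\sum_sk(t,s)x(s)$ converge absolutely for $x\in\ell_p(T)$ and define a bounded operator into $\ell_q(T)$. We write $\delta_s$ for the unit vectors and $\on_U$ for multiplication by the indicator of $U$.

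A \emph{hierarchy} on a finite set $T$ is a family $\cU$ obtained by starting from $T$ and repeatedly splitting each set with more than one element into two non--empty parts. Any two members of $\cU$ are nested or disjoint. Given $r\in\N$, the kernel has \emph{rank--width at most $r$} if there is a hierarchy such that
\[
\operatorname{rank}(\on_UV\on_{U^c})\le r\quad\text{and}\quad\operatorname{rank}(\on_{U^c}V\on_U)\le r,\qquad U\in\cU .
\]
This property passes to subsets of $T$. For infinite $T$ we require it on every finite subset. The notion is the real analogue of the rank--width of graphs \cite{OS}. In numerical analysis such matrices are called hierarchically semiseparable \cite{CGP}.

Recall that a graph has \emph{treewidth} at most $w$ if there are sets of at most $w+1$ vertices (bags), indexed by the nodes of a tree, such that each edge lies in a bag and the bags containing any given vertex form a non--empty subtree. Part (b) below is well known, cf.\ \cite[Fact 7]{JMPW}.

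\begin{lem}\label{l:ex}
{\rm(a)} If \eqref{rank} holds, then the operator \eqref{volt} has rank--width at most $r$.

{\rm(b)} Let $T$ be a finite partially ordered set whose cover graph has treewidth at most $w$. Then $k(t,s)=\alpha(t)\sigma(s)\on_{\{t\preceq s\}}$ has rank--width at most $2^{w+1}$.
\end{lem}

\begin{proof}
(a) We may assume that $T$ is a finite tree. From $T_v=\{s:s\succeq v\}$ split off first $\{v\}$ and then, one at a time, the sets $T_{v'}$ of the offsprings $v'$ of $v$. Singletons give blocks of rank at most one. Any other member $U\ne T$ is a union of sets $T_{v'}$ with a common parent $v$. Then $k$ vanishes on $U\times U^c$, and its non--zero entries on $U^c\times U$ satisfy $t\preceq v\preceq s$.

(b) Root the tree of bags and assign each vertex to the bag nearest to the root that contains it. Split as in (a), removing the vertices assigned to a bag one at a time. Each member $U$ then consists of some vertices of a bag $Z$ and of all vertices assigned to some of the subtrees attached to $Z$. Hence every edge between $U$ and $U^c$ has an end in $Z$. If exactly one of $t,s$ lies in $U$, it follows that $t\preceq s$ if and only if $t\preceq z\preceq s$ for some $z\in Z$. So before the weights are applied, each of the two blocks has at most $2^{w+1}$ different rows.
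\end{proof}

The function $h_r$ is non--increasing. It vanishes for $\eps\ge\norm V$, as one sees by applying $V$ to $l^{-1/p}(x_1+\dots+x_l)$, and it is at least $r$ for $\eps<\norm V$. If $h=h_r(\eps)$ is finite, then by definition
\begin{equation}\label{Mh}
M(\eps l^\ga)\le l\,2^{h/l}\quad\text{for all }l\in\N,\qquad\qquad M(\eps l^\ga)<l\quad\text{for }l>h/r .
\end{equation}
We shall also use the determinants
\[
\Delta_n=\Delta_n(V):=\sup\big\{|\det(QVR)|:\ \norm{R:\ell_p^n\to\ell_p(T)}\le1,\ \norm{Q:\ell_q(T)\to\ell_q^n}\le1\big\}.
\]

\begin{lem}\label{l:red}
Let $V$ have rank--width at most $r$ and let $I\subseteq T$ be finite. For all sufficiently large finite $J\supseteq I$, the operator $V'=\on_JV\on_I$ on $J$ has rank--width at most $r$ and satisfies $M(V',\cdot)\le M(V,\cdot)$ and $\Delta_n(V')\le\Delta_n(V)$. Moreover, $H(V,2\eps)\le\sup H(V',\eps)$, the supremum being taken over these operators.
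\end{lem}

\begin{proof}
The claims on the rank--width and on $\Delta_n$ are clear. The bilinear forms $(x,x')\mapsto (Vx)(t)\,(Vx')(t)$ on $\R^I$, $t\in T$, span a finite--dimensional space. Take $J$ so large that the forms with $t\in J$ span it. If the images of two vectors in $\R^I$ are disjointly supported on $J$, they are then disjointly supported on $T$. This gives the claim on $M$. Finally, finitely many points of $B$ whose images are more than $2\eps$ apart keep this property under $V'$ for suitable $I$ and $J$.
\end{proof}

Hence for upper estimates we may assume that $T$ is finite. We may also assume that $k(t,t)=0$ for all $t$. Indeed, replace each $t$ by two points, one carrying the row and the other the column of $t$, and split these pairs last. This changes neither $H$, $M$, $\Delta_n$ nor the bound $r$.

\section{Partitions Generated by a Hierarchy}\label{s:part}

In this section $T$ is finite, $k(t,t)=0$, and $\cU$ is a hierarchy as in the definition of rank--width. The \emph{cells} of a family $\cS\subseteq\cU$ are the atoms of the algebra of subsets of $T$ generated by $\cS$.

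Call $\cD\subseteq\cU$ \emph{complete} if it contains $T$ and, with any two members, the smallest member of $\cU$ containing both. Each $\cS$ lies in a smallest complete family. This family has at most $2\,\#\cS+1$ members, since the added sets other than $T$ are branching points of a tree with at most $\#\cS$ leaves.

In a complete family $\cD$, each $U$ has at most two maximal proper subsets $U_1,U_2\in\cD$, at most one in each of its two parts. The cells are the non--empty sets $U\setminus(U_1\cup U_2)$, where missing sets are omitted. Thus there are at most $\#\cD$ cells, each is described by at most three members of $\cD$, and
\begin{equation}\label{3r}
\operatorname{rank}(\on_PV\on_{P^c})\le3r,\qquad\operatorname{rank}(\on_{P^c}V\on_P)\le3r\qquad\text{for each cell }P.
\end{equation}

\begin{lem}\label{l:cut}
Let $\cD$ be complete. Let some non--empty subsets of $T$ be called large, in such a way that supersets of large sets are large, no cell of $\cD$ is large, and any disjoint family of large sets has at most $L$ members. Then there is $\cS\subseteq\cD$ with $\#\cS\le3L$ and without large cells.
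\end{lem}

\begin{proof}
Start with $Z=\emptyset$. While $T\setminus Z$ is large, choose a minimal $U\in\cD$ such that $U\setminus Z$ is large, put $U,U_1,U_2$ into $\cS$, and replace $Z$ by $Z\cup U$. The successive sets $U\setminus Z$ are large and disjoint, so there are at most $L$ steps. Each of them is the union of $U_1\setminus Z$, $U_2\setminus Z$ and a subset of a cell of $\cD$, and none of these three is large. Together with the final $T\setminus Z$, these pieces partition $T$. They belong to the algebra generated by $\cS$, so every cell of $\cS$ lies in one of them.
\end{proof}

For $P\subseteq T$ define the space of local vectors and the local norm by
\[
X_P:=\{x:\ x=\on_Px,\ Vx=\on_PVx\},\qquad\omega(P):=\norm{V|_{X_P}} .
\]
The function $\omega$ is monotone and vanishes on singletons. At most $M(u)$ disjoint sets satisfy $\omega(P)>u$. Lemma \ref{l:cut} with $\cD=\cU$ therefore yields, for each $u>0$, a family $\cS(u)$ such that
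\begin{equation}\label{Su}
\#\cS(u)\le3M(u)\qquad\text{and}\qquad\omega(P)\le u\quad\text{for all cells $P$ of }\cS(u).
\end{equation}

\begin{lem}\label{l:comm}
For $\cS\subseteq\cU$ let $X(\cS):=\{x:V\on_Ux=\on_UVx\text{ for all }U\in\cS\}$. This space has codimension at most $2r\,\#\cS$. For $x\in X(\cS)$ and each cell $P$ of $\cS$ we have
\[
\norm{\on_PVx}_q\le\omega(P)\,\norm{\on_Px}_p .
\]
\end{lem}

\begin{proof}
The operator $V\on_U-\on_UV=\on_{U^c}V\on_U-\on_UV\on_{U^c}$ has rank at most $2r$. Since members of $\cS$ are nested or disjoint, $\on_P$ is a linear combination of the $\on_U$ with $U\in\cS\cup\{T\}$. Hence $V\on_Px=\on_PVx$, and so $\on_Px\in X_P$.
\end{proof}

\section{Upper Entropy Estimates}\label{s:up}

The main step is to cover $B$ by few convex sets, on each of which $V$ is small on a subspace of small codimension.

\begin{prop}\label{p:cover}
Let $V$ be as in Section \ref{s:part}, let $\eps<\norm V$ and put $h=h_r(\eps)$. Then $B$ is a union of at most $2^{56h}$ symmetric convex bodies $B'$. For each of them there is a subspace $X'$ of codimension at most $42h$ such that $\norm{Vx}_q\le6\eps$ on $B'\cap X'$.
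\end{prop}

\begin{proof}
Choose $i_*\ge1$ with $h/r<2^{i_*}\le2h/r$, and set $l_i=2^{i_*-i}$ for $0\le i\le i_*$. Let $\cD_i$ be the smallest complete family containing $\cS(\eps l_j^\ga)$ for all $j\le i$. These families increase with $i$. By \eqref{Mh} and \eqref{Su},
\begin{equation}\label{Di}
\#\cD_0\le6l_0,\qquad\#\cD_i\le13\,l_0\,2^{h/l_i},\qquad\omega(P)\le\eps l_i^\ga\quad\text{for the cells of }\cD_i .
\end{equation}
If $p\ge q$, take $B'=B$ and $X'=X(\cD_0)$. Lemma \ref{l:comm} and H\"older's inequality give $\norm{Vx}_q\le\eps l_0^\ga(6l_0)^{-\ga}\le6\eps$ on $B\cap X'$. From now on let $p<q$.

\emph{Step 1: heavy cells.} Fix $x\in B$ and put $\mu(P)=\norm{\on_Px}_p^p$. A cell $P$ of $\cD_i$ is \emph{heavy at level $i$} if $\mu(P)>1/l_i$. Let $b_i$ be the number of these cells and $W_i$ their union. A heavy cell at level $i\ge1$ lies in a heavy cell at level $i-1$. Thus the heavy cells, labelled by their levels, form a forest, and $W_0\supseteq W_1\supseteq\dots\supseteq W_{i_*}=\emptyset$. The leaves of this forest are disjoint sets. A leaf $P$ at level $j$ and its ancestors contribute $\sum_{i\le j}1/l_i<2\mu(P)$ to the sum $\sum_ib_i/l_i$. Consequently
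\[
\sum_ib_i/l_i\le2 .
\]

\emph{Step 2: a partition adapted to $x$.} For $1\le i\le i_*$ let $G_i=W_{i-1}\setminus W_i$, and call $P$ large if $\mu(P\cap G_i)>1/l_i$. No cell of $\cD_i$ is large. Lemma \ref{l:cut} gives at most $3l_i\mu(G_i)$ members of $\cD_i$ which generate no large cell. Add at most $3b_i$ members describing the heavy cells at level $i$, and call the resulting family $\cS_i\subseteq\cD_i$. Since the $G_i$ are disjoint,
\begin{equation}\label{budget}
\sum_{i=1}^{i_*}\#\cS_i/l_i\le9 .
\end{equation}
Put $\cS=\cD_0\cup\cS_1\cup\dots\cup\cS_{i_*}$. All heavy cells belong to the algebra generated by $\cS$. So a cell $P$ of $\cS$ either lies in a non--heavy cell of $\cD_0$, or lies in some $G_i$ and in a single cell of $\cD_{i-1}$. In the first case $\omega(P)\le\eps l_0^\ga$ and $\mu(P)\le1/l_0$. In the second case $\omega(P)\le\eps(2l_i)^\ga$ and $\mu(P)\le1/l_i$. Hence $x$ belongs to the symmetric convex body
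\[
B(\cS):=\{z\in B:\ \omega(P)\norm{\on_Pz}_p^{p\ga}\le2\eps\text{ for all cells $P$ of }\cS\}.
\]
For $z\in B(\cS)\cap X(\cS)$, Lemma \ref{l:comm} gives $\norm{\on_PVz}_q\le2\eps\norm{\on_Pz}_p^{p/q}$ for each cell, so $\norm{Vz}_q\le2\eps$. By \eqref{budget} we have $\#\cS\le6l_0+9l_1\le21h/r$. Thus $X(\cS)$ has codimension at most $42h$.

\emph{Step 3: counting.} The families $\cD_i$ do not depend on $x$. The number of sequences $\cS_i\subseteq\cD_i$ satisfying \eqref{budget} is at most
\[
\sum_{(\cS_i)}2^{2h(9-\sum_i\#\cS_i/l_i)}
=2^{18h}\prod_{i=1}^{i_*}\big(1+2^{-2h/l_i}\big)^{\#\cD_i}
\le2^{18h}\exp\Big(13l_0\sum_{i\ge1}2^{-h/l_i}\Big),
\]
where the first sum runs over all sequences and we used \eqref{Di}. As $h/l_i\ge2^{i-1}\ge i$ and $l_0\le2h$, this is at most $2^{18h}e^{26h}\le2^{56h}$.
\end{proof}

\begin{thm}\label{t:up}
Let $1\le p,q\le\infty$ and let $V$ have rank--width at most $r$. Then
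\[
H(\eps)\le C\int_{c\eps}^\infty h_r(u)\,\frac{du}u,\qquad\eps>0 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{l:red} we may assume that $V$ is as in Section \ref{s:part}. Let $\eps<\norm V$, and let $B',X'$ be as in Proposition \ref{p:cover}. By a volume estimate in the quotient by $X'$, the image of $B'$ there is covered by at most $9^{42h}$ translates of one quarter of itself, with centers in this image. Thus each $x\in B'$ can be written as
\[
x=y+z/4+w,\qquad z\in B',\quad w\in X',
\]
with $y$ in a fixed subset of $B'$ of at most $9^{42h}$ points. Then $w\in\frac94B'$, so $\norm{Vw}_q\le14\eps$. Therefore $V(B)$ is within distance $14\eps$ of at most $2^{56h}9^{42h}\le2^{190h}$ translates of $\frac14V(B)$. This gives
\[
H(28\eps)\le H(56\eps)+190\,h_r(\eps),
\]
which is trivially true for $\eps\ge\norm V$ as well. Iterating, we get
\begin{equation}\label{sum}
H(28\eps)\le190\sum_{j\ge0}h_r(2^j\eps).
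\end{equation}
The monotonicity of $h_r$ completes the proof.
\end{proof}

\section{Lower Entropy Estimates}\label{s:low}

The first lemma is a form of the lower bound in Sch\"utt's theorem, cf.\ \cite{Sch,Ku,EN}. We prove it because we need both absolute constants and control of the norms.

\begin{lem}\label{l:pack}
Let $F$ be a normed space of dimension $r$ with unit ball $B_F$, and let $1\le l\le m$. Among the points of $(B_F)^m$ with at most $l$ non--zero coordinates there are at least $2^{l(r+\log(m/l))/8}$ whose mutual distances in $\ell_q^m(F)$ are at least $l^{1/q}/16$.
\end{lem}

\begin{proof}
The ball of radius $l^{1/q}$ in $\ell_q^l(F)$ is covered by the products $\prod_ij_iB_F$ with $j_i\in\N$ and $\sum j_i\le2l$. There are at most $4^l$ of them, and $\prod j_i\le2^l$. Hence
\begin{equation}\label{vol}
\operatorname{vol}\big(l^{1/q}B_{\ell_q^l(F)}\big)\le8^{rl}\operatorname{vol}\big((B_F)^l\big).
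\end{equation}
So a maximal $l^{1/q}/16$--separated subset of $(B_F)^l$ has at least $2^{rl}$ points.

Next take $l$ disjoint groups of $g=\lfloor m/l\rfloor$ coordinates, and place a fixed unit vector of $F$ at one position in each group. Any such point differs in at most $l/2$ groups from at most $2^lg^{l/2}$ points of this kind. A greedy choice gives at least $(g/4)^{l/2}\ge(m/8l)^{l/2}$ points at mutual distances at least $l^{1/q}$. The logarithm of the size of the larger family is at least
\[
\tfrac34\,rl+\tfrac14\cdot\tfrac l2\big(\log(m/l)-3\big)\ge\tfrac l8\big(r+\log(m/l)\big).\qedhere
\]
\end{proof}

\begin{prop}\label{p:step}
Let $F,l,m$ be as above. Suppose that $E:\ell_q^m(F)\to\ell_q(T)$ is a linear isometry and that $V(B)$ contains $\eps l^\ga Ez$ whenever $\norm z_{\ell_p^m(F)}\le1$. Then
\[
H(\eps/100)\ge H(3\eps)+\tfrac l8\big(r+\log(m/l)\big).
\]
\end{prop}

\begin{proof}
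For the points $z$ of Lemma \ref{l:pack}, the vectors $y=\eps l^{-1/q}Ez$ lie in $V(B)$, have norm at most $\eps$, and are $\eps/16$--separated. There are at least $2^{H(3\eps)}$ points $y'\in V(B)$ with mutual distances greater than $3\eps$. The midpoints $(y+y')/2$ lie in $V(B)$ and are $\eps/32$--separated.
\end{proof}

\begin{thm}\label{t:low}
Every bounded operator $V:\ell_p(T)\to\ell_q(T)$ satisfies
\[
H(\eps)\ge c\int_{C\eps}^\infty h_1(u)\,\frac{du}u,\qquad\eps>0 .
\]
\end{thm}

\begin{proof}
If $l\le m\le M(\eps l^\ga)$, take $x_i$ as in \eqref{M} with threshold $\eps l^\ga$. Proposition \ref{p:step} applies with $F=\R$ and $E\delta_i=Vx_i/\norm{Vx_i}_q$. Hence
\begin{equation}\label{step}
H(\eps/100)\ge H(3\eps)+h_1(\eps)/8 .
\end{equation}
Iteration gives $H(\eps/100)\ge\frac18\sum_{j\ge0}h_1(300^j\eps)$, and the assertion follows.
\end{proof}

We now show that \eqref{main} uses all the information contained in $M$ and $r$.

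\begin{thm}\label{t:sharp}
Let $p=1$, $1\le q\le\infty$, $r\in\N$, and let $\rho_1\ge\rho_2\ge\dots$ tend to zero. There is an operator \eqref{volt} on $T=\N$ satisfying \eqref{rank} such that
\[
M(\eps)=\#\{i:\rho_i>\eps\}\qquad\text{and}\qquad H(\eps)\ge c\int_{C\eps}^\infty h_r(u)\,\frac{du}u .
\]
\end{thm}

\begin{proof}
Let $F\subseteq\ell_q^{2r}$ consist of the values at $1,\dots,2r$ of the polynomials of degree less than $r$. A non--zero element of $F$ has fewer than $r$ zeros, so any two non--zero elements have intersecting supports. Let $A$ be a matrix whose columns form a finite $1/2$--net of the unit sphere of $F$. The image of the $\ell_1$--ball under $A$ lies between $\frac12B_F$ and $B_F$. Let $V$ be block diagonal with the upper triangular blocks $\rho_i\left(\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right)$. Then \eqref{rank} holds.

A point of $V(B)$ of norm greater than $\eps$ is non--zero on a block with $\rho_i>\eps$, and two disjointly supported points cannot be non--zero on the same block. Conversely, each such block has a column of norm $\rho_i$. This proves the formula for $M$. If $l\le m\le M(2\eps l^\ga)$, then Proposition \ref{p:step} applies to the first $m$ blocks. So $H(\eps/100)\ge H(3\eps)+h_r(2\eps)/8$, and we iterate as before.
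\end{proof}

The operator constructed for $r=1$ has the same function $M$. By Theorem \ref{t:up} it attains the left side of \eqref{main}.

\section{Entropy Numbers and Determinants}\label{s:det}

Put
\[
\Lambda(\eps):=\sup_{n\ge0}\ \log\frac{\Delta_n}{(\eps n^\ga)^n},\qquad\qquad\Phi(\eps):=\Lambda(\eps)+h_1(\eps),
\]
where the term with $n=0$ is zero. For diagonal operators and $p=q$, products of this kind describe the entropy numbers \cite{GKS}. Related determinants for general operators were studied in \cite{PT}.

If $A=QVR$ has order $\nu$, with contractions $Q$ and $R$, then its singular values $\tau_1\ge\dots\ge\tau_\nu$ satisfy
\begin{equation}\label{sing}
\tau_1\cdots\tau_n\le\binom\nu n\Delta_n .
\end{equation}
Indeed, the left side is the Euclidean operator norm of the matrix of minors of order $n$, and each minor is at most $\Delta_n$ in modulus.

\begin{lem}\label{l:abs}
If $T$ is finite and $L\in\N$, then $\Lambda(\eps)+Lh_1(\eps)\le\Phi(2^{-4L-5}\eps)$.
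\end{lem}

\begin{proof}
We first show that for $\lambda\ge1$,
\begin{equation}\label{aug}
1\le m\le M(um^\ga)\qquad\text{implies}\qquad\Lambda(u/\lambda)\ge\Lambda(u)+m\log(\lambda/32).
\end{equation}
Consider the $n$--th term of $\Lambda(u)$. If $n\ge m$, it gains $n\log\lambda$ when $u$ is replaced by $u/\lambda$. Let $n<m$, and take contractions $Q,R$ as in the definition of $\Delta_n$. Vectors $x_i$ as in \eqref{M}, together with norming functionals carried by the supports of the $Vx_i$, give contractions $R',Q'$ such that $Q'VR'$ is diagonal of order $m$ with entries greater than $um^\ga$. Put
\[
A=\frac12\begin{pmatrix}Q\\Q'\end{pmatrix}\,V\ \frac12\begin{pmatrix}R&R'\end{pmatrix}.
\]
The singular values of $A$ dominate those of either diagonal block. So $\tau_1\cdots\tau_n\ge4^{-n}|\det QVR|$ and $\tau_m\ge um^\ga/4$. By \eqref{sing} and $(m/n)^n\le2^m$,
\[
\frac{\Delta_m}{(um^\ga)^m}\ge16^{-m}\,\frac{|\det QVR|}{(um^\ga)^n}\ge32^{-m}\,\frac{|\det QVR|}{(un^\ga)^n}.
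\]
For $n=0$ the last two fractions are read as one. This proves \eqref{aug}.

Now assume $h_1(\eps)>0$, let it be attained at $(l,m)$, and put $j=4^L$. If $m\ge jl$, then the pair $(jl,m)$ is admissible for $h_1(\eps/j)$, because $\ga\le1$. Hence
\[
h_1(\eps/j)\ge jl\Big(1+\log\frac m{jl}\Big)\ge\frac j{1+\log j}\,h_1(\eps)\ge Lh_1(\eps).
\]
If $m<jl$, then $m\le M(um^\ga)$ for $u=\eps/j$. Apply \eqref{aug} with $\lambda=32\cdot4^L$ and use $h_1(\eps)\le2m$.
\end{proof}

\begin{prop}\label{p:det}
If $V$ is as in Section \ref{s:part}, then $H(Cr^6\eps)\le\Lambda(\eps)+C\log(2r)\,h_1(\eps)$.
\end{prop}

\begin{proof}
We may assume $h:=h_1(\eps)\ge1$. Put $l=\lfloor h\rfloor+1$. By \eqref{Mh} and \eqref{Su} there is a complete family $\cD$ with $\#\cD\le6l$ whose cells $P$ satisfy $\omega(P)\le\eps l^\ga$.

By \eqref{3r}, the space $\ell_p(P)/X_P$ has dimension at most $3r$. An Auerbach basis of it gives vectors $u_{P,j}$ and functionals $u^*_{P,j}$ on $\ell_p(P)$, $j\le3r$, of norm at most one, such that
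\[
\Pi x:=x-\sum_{P,j}u^*_{P,j}(\on_Px)\,u_{P,j}
\]
satisfies $\on_P\Pi x\in X_P$ for all cells. The operator $\Pi$ is block diagonal and $\norm\Pi\le4r$. Write $V=4rV_0+V_1$ with $V_0=V\Pi/(4r)$.

\emph{Step 1: the operator $V_0$.} We have $\norm{\on_PV_0x}_q\le\eps l^\ga\norm{\on_Px}_p$. For $p\ge q$ this gives $\norm{V_0}\le6\eps$. Let $p<q$. Then $\norm{V_0}\le\eps l^\ga$, and $M(V_0,\cdot)\le M(V,\cdot)$ because $\Pi/(4r)$ is a contraction.

A set $U\in\cU$ can divide only one cell of $\cD$, namely the cell of the smallest member of $\cD$ containing $U$. Thus the two off--diagonal blocks of $\Pi$ at $U$ have rank at most $3r$, and those of $V_0$ have rank at most $4r$.

Let $\lambda=2^jr$ with $j\ge0$, and suppose that $1\le a\le m\le M(V_0,\lambda\eps a^\ga)$. Since $(\lambda a)^\ga\le\lambda a^\ga$, the bound for $\norm{V_0}$ gives $\lambda a<l$, that is, $\lambda a\le h$. For the same reason \eqref{Mh} gives $m\le\lambda a2^{h/(\lambda a)}$. Hence
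\[
a\Big(4r+\log\frac ma\Big)\le\frac h\lambda(4r+\log\lambda+1)\le(5+j)2^{-j}h .
\]
This bounds the function $h_{4r}$ of $V_0$ at $2^jr\eps$. By \eqref{sum} we get $H(V_0,28r\eps)\le Ch$, and this also holds for $p\ge q$.

\emph{Step 2: reduction of $V_1$ to a matrix.} Put $\nu=36rl$ and let $B_p^\nu$ be the unit ball of $\ell_p^\nu$. Let $R:\ell_p^\nu\to\ell_p(T)$ send distinct unit vectors to the vectors $(3r)^{-1/p'}u_{P,j}$, and the remaining ones to zero. Then $\norm R\le1$ and $V_1(B)\subseteq3r\,VR(B_p^\nu)$.

By \eqref{3r}, the range $Y_P$ of $\on_PVR$ has dimension at most $6r$. Take the functionals of an Auerbach basis of each $Y_P$, extend them to $\ell_q(P)$ with norm one, and multiply them by $(6r)^{-1/q}$. Together they define a contraction $Q:\ell_q(T)\to\ell_q^\nu$ with $\norm y_q\le6r\norm{Qy}_q$ on the range of $VR$. Put $A=QVR$. A covering of $A(B_p^\nu)$ with radius $\rho$ yields a covering of $V_1(B)$ of the same size with radius $36r^2\rho$.

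\emph{Step 3: the matrix $A$.} Rounding towards zero shows that $B_1^\nu$ is covered by at most $2^l\binom{\nu+l}l\le(Cr)^l$ translates of $l^{-1}B_\infty^\nu$. By H\"older's inequality, for all $a,b\in[1,\infty]$,
\begin{equation}\label{ab}
B_a^\nu\text{ is covered by $(Cr)^l$ translates of }36r\,\nu^{1/b-1/a}B_b^\nu .
\end{equation}
Let $u=(36r)^2\eps\nu^\ga$, and let $n$ be the number of singular values of $A$ exceeding $u$. By a volume estimate in the span of its $n$ longest axes, the ellipsoid $A(B_2^\nu)$ is covered by at most $\prod_{i\le n}(3\tau_i/u)$ Euclidean balls of radius $2u$. By \eqref{sing} and $\ga\ge-1$, this number is at most
\[
2^{\Lambda(\eps)}\Big(\frac{3e\nu}n\cdot\frac{\eps n^\ga}u\Big)^n\le2^{\Lambda(\eps)}\Big(\frac{3el^2}{n^2}\Big)^n\le2^{\Lambda(\eps)}C^l .
\]
Now use \eqref{ab} with $(a,b)=(p,2)$ before applying $A$, and with $(a,b)=(2,q)$ afterwards. It follows that $A(B_p^\nu)$ is covered by $2^{\Lambda(\eps)}(Cr)^{2l}$ balls of $\ell_q^\nu$ of radius $2(36r)^4\eps$. Since $l\le2h$, the three steps together prove the proposition.
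\end{proof}

\begin{thm}\label{t:det}
Let $1\le p,q\le\infty$ and let $V$ have rank--width at most $r$. Then
\[
\Phi(C\eps)\le H(\eps)\le\Phi\big((2r)^{-C}\eps\big),\qquad\eps>0 .
\]
Consequently, with $\varphi_n:=\inf\{\eps>0:\Phi(\eps)\le n-1\}$, we have
\[
c\,\varphi_n\le e_n(V)\le(2r)^C\varphi_n\qquad\text{for all }n\ge1 .
\]
\end{thm}

\begin{proof}
The upper bound follows from Lemma \ref{l:red}, Proposition \ref{p:det} and Lemma \ref{l:abs} with $L=\lceil C\log(2r)\rceil$.

For the lower bound, note that $QVR(n^{-1/p}B_\infty^n)$ is covered by $2^{H(\eps)}$ balls of radius $\eps$ in $\ell_q^n$. Comparing volumes by \eqref{vol}, we obtain $H(\eps)\ge\Lambda(8\eps)$. Eight successive applications of \eqref{step} give $H(c\eps)\ge H(3\eps)+h_1(\eps)\ge\Phi(24\eps)$.
\end{proof}

\section{Operators on $\ell_1(T)$}\label{s:l1}

Let $p=1$ and $1<q<\infty$, so that $\ga=1/q'$. In this case $M$ can be replaced by a quantity close to a covering number. Let $N(V,\eps)$ be the least number of columns $V\delta_s$ whose linear span is within distance $\eps$ of every column. Such approximations are used in the reduced basis method, and one--sided comparisons with entropy numbers are known for general compact sets \cite{LS}.

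\begin{prop}\label{p:N}
If $V$ has rank--width at most $r$, then $M(4\eps)\le7^{3r}(2N(V,\eps)+1)$. If $V$ is also compact, then $N(V,9r\eps)\le3r(6M(\eps)+1)$.
\end{prop}

\begin{proof}
Choose $N=N(V,\eps)$ columns as in the definition. Their span is within $\eps$ of every point of $V(B)$. Let $y_1,\dots,y_m\in V(B)$ have disjoint supports $A_i$ and norms greater than $4\eps$. Restrict all these vectors to a finite set that contains the chosen indices and keeps the norms above $4\eps$. On this set take a complete family with at most $2N+1$ members containing the chosen indices as singletons. By \eqref{3r}, the restrictions of the chosen columns to any cell $P$ span a space $Y_P$ of dimension at most $3r$.

Take $z_i\in\bigoplus_PY_P$ with $\norm{y_i-z_i}_q\le\eps$. Then $\norm{\on_{A_i^c}z_i}_q\le\eps<\norm{z_i}_q/3$. So for some cell $P$ there is a unit vector $w_i\in Y_P$ with $\norm{\on_{A_i^c}w_i}_q<1/3$. For $i\ne j$ we have
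\[
\norm{w_i-w_j}_q\ge\norm{\on_{A_i}w_i}_q-\norm{\on_{A_i}w_j}_q\ge1/3 .
\]
Hence each $Y_P$ contains at most $7^{3r}$ of the $w_i$. This proves the first estimate.

For the second, let the columns with indices in a finite set $I$ form an $\eps$--net of all columns. Take $V'$ from Lemma \ref{l:red} with $J$ so large that $\norm{Vx}_q\le2\norm{V'x}_q$ on $\R^I$, and make its diagonal zero as before. By \eqref{Su}, there is a complete family with at most $6M(\eps)+1$ cells $P$, all with $\omega(P)\le\eps$ for $V'$.

For each cell choose, among the columns of $\on_{P^c}V'\on_P$, a basis of their span of maximal volume. It has at most $3r$ elements, with indices $s_j$ say. By Cramer's rule, for every $s\in P$ there are $|c_j|\le1$ such that $x=\delta_s-\sum_jc_j\delta_{s_j}\in X_P$. Then $\norm{V'x}_q\le4r\eps$. So every column of $V$ is within $8r\eps+\eps$ of the span of the selected ones.
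\end{proof}

\begin{thm}\label{t:rates}
Let $V:\ell_1(T)\to\ell_q(T)$ have finite rank--width, $1<q<\infty$. Let $Z(\eps)$ denote either $N(V,\eps)$ or $M(\eps)$, and let $a>0$, $b\ge0$.

{\rm(a)} If $Z(\eps)\lesssim\eps^{-a}|\log\eps|^b$ as $\eps\to0$, then $e_n(V)\lesssim n^{-1/a-1/q'}(\log n)^{b/a}$.

{\rm(b)} If $\log Z(\eps)\lesssim\eps^{-a}$ as $\eps\to0$, then
\[
e_n(V)\lesssim\begin{cases}n^{-1/q'}(\log n)^{1/q'-1/a},&a<q',\\ n^{-1/a},&a\ge q'.\end{cases}
\]
Both statements remain true if $\lesssim$ is replaced by $\gtrsim$ in hypothesis and conclusion.
\end{thm}

\begin{proof}
Lower bounds are trivial for non--compact $V$. So by Proposition \ref{p:N} it suffices to take $Z=M$. We find the order of $h_1$, which is also that of $h_r$. The claims then follow from \eqref{main} by integration and inversion. Recall that an admissible pair $(l,m)$ satisfies $\eps\le\eps l^\ga<\norm V$.

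(a) Put $l_*=(\eps^{-a}|\log\eps|^b)^{1/(1+a\ga)}$. Under the upper hypothesis, $1\le m/l\le C(l_*/l)^{1+a\ga}$, which gives $h_1(\eps)\lesssim l_*$. Under the lower hypothesis, $l=m=\lfloor cl_*\rfloor$ is admissible for small $c$, so $h_1(\eps)\gtrsim l_*$.

(b) Under the upper hypothesis, $l(1+\log(m/l))\le C\eps^{-a}l^{1-a\ga}$. For $a\ga\ge1$ this gives $h_1(\eps)\lesssim\eps^{-a}$. Under the lower hypothesis, $l=1$ gives the reverse estimate.

For $a\ga<1$ put $l_*=\eps^{-1/\ga}|\log\eps|^{-1/(a\ga)}$. Under the upper hypothesis, $\log l\le C(\eps l^\ga)^{-a}$ forces $l\lesssim l_*$, so $h_1(\eps)\lesssim l_*|\log\eps|$. Under the lower hypothesis, the pair $l=\lfloor cl_*\rfloor$, $m=l^2$ is admissible for small $c$, and the reverse estimate follows.
\end{proof}

\noindent\textbf{Remark.} For the operators $V_{\alpha,\sigma}$ of \cite{LL1} we have
\[
N(V,\eps)\le N(T,d,\eps/2)\qquad\text{and}\qquad M(\eps/3)\ge N(T,d,2\eps)-1 .
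\]
The first inequality follows from \cite[Proposition 3.3]{LL1}, since $V\delta_s-\frac{\sigma(s)}{\sigma(t)}V\delta_t$ has norm at most $d(t,s)$ for $t\preceq s$. The second follows from \cite[Proposition 5.2]{LL1} and the vectors built in the proof of \cite[Proposition 5.1]{LL1}. Thus the case $r=1$ of Theorem \ref{t:rates} contains Theorems 4.4, 5.3 and 5.4 of \cite{LL1} and the critical rate of \cite{LL2}, with the exponent $q'$ for all $q$.

\section{An Example: Iterated Summation}\label{s:ex}

Let $T$ be a tree in which every vertex has an offspring and the $n$--th generation has $\approx n^\kappa$ vertices, $\kappa>0$. Write $|t|$ for the generation of $t$. Weighted $r$--fold summation has the kernel
\[
k(t,s)=\binom{|s|-|t|+r-1}{r-1}(1+|s|)^{-\beta},\qquad t\preceq s .
\]
It satisfies \eqref{rank}. For $r=1$ the rates below are those of \cite[Sections 6 and 7]{LL1} in the range $q\le2$.

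\begin{prop}
Let $1<q<\infty$, $\lambda=r-1+1/q$ and $\beta>\lambda$. Then
\[
e_n(V:\ell_1(T)\to\ell_q(T))\approx\begin{cases}
n^{-(\beta-\lambda)/\kappa-1/q'},&\beta<\lambda(\kappa+1),\\
n^{-r}(\log n)^\lambda,&\beta=\lambda(\kappa+1),\\
n^{-\beta/(\kappa+1)-1/q'},&\beta>\lambda(\kappa+1).\end{cases}
\]
\end{prop}

\begin{proof}
Let $J$ be the largest integer with $\eps2^{J(\beta-\lambda)}\le1$. Put $d_j=\lceil(\eps2^{j\beta})^{1/\lambda}\rceil$ and
\[
Z(\eps)=\sum_{j=0}^J2^{j(\kappa+1)}/d_j .
\]
In the three cases $Z(\eps)$ has the order $\eps^{-\kappa/(\beta-\lambda)}$, $\eps^{-1/\lambda}|\log\eps|$ and $\eps^{-(\kappa+1)/\beta}$, respectively. By Theorem \ref{t:rates} it suffices to show that $N(V,C\eps)\lesssim Z(\eps)\lesssim M(c\eps)$.

Mark the root and, for each $j\le J$, every $d_j$--th generation in $[2^j,2^{j+1})$, starting with $2^j$. For each marked vertex $v$ select the columns of $v$ and of its $r-1$ nearest ancestors, as far as they exist. They span all vectors on the branch from the root to $v$ that are polynomials in $|t|$ of degree less than $r$. So the column of $s\succ v$ is within $C(|s|-|v|)^\lambda|s|^{-\beta}$ of their span. For $|s|<2^{J+1}$ and the nearest marked $v\preceq s$ the error is therefore at most $C\eps$. All other columns have norm at most $C|s|^{\lambda-\beta}\le C\eps$. This proves the first inequality.

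Next take $s_0\prec\dots\prec s_r$, spaced $d_j$ generations apart within the generations $[2^j,2^{j+1}]$, and put
\[
x=\sum_{i=0}^r(-1)^{r-i}\binom ri(1+|s_i|)^\beta\delta_{s_i}.
\]
An $r$--th difference annihilates polynomials of degree less than $r$, so $Vx$ is supported in $(s_0,s_r]$. Its values on $(s_{r-1},s_r]$ give $\norm{Vx}_q\ge cd_j^\lambda\ge c\eps\norm x_1$. For each $j$ there are at least $c2^{j\kappa}\lfloor2^j/(rd_j)\rfloor$ disjoint intervals of this kind. We have $rd_j\le2^j$ for $j_0\le j\le J-j_0$, with a fixed $j_0$. Neighbouring terms of $Z(\eps)$ are comparable, so omitting the other $j$ costs only a constant factor.
\end{proof}

\section{Summation on Partially Ordered Sets}\label{s:poset}

The definition $(V_{\alpha,\sigma}x)(t)=\alpha(t)\sum_{s\succeq t}\sigma(s)x(s)$ makes sense on any finite partially ordered set. We determine how far its cover graph may depart from a tree.

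\begin{thm}\label{t:poset}
Let $p=1$ and $1\le q<\infty$. Let $\cG$ be a class of finite graphs closed under taking subgraphs. Consider the operators $V_{\alpha,\sigma}$ with positive weights on partially ordered sets with cover graph in $\cG$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The graphs in $\cG$ have bounded treewidth.
\item[\rm(ii)] There is $K$ such that $H(\eps)\le K\int_{\eps/K}^\infty h_1(u)\,du/u$ for all these operators and all $\eps>0$.
\item[\rm(iii)] There is $K$ such that $e_n(V_{\alpha,1})\le K\norm\alpha_q/n$ for all these operators with $\sigma\equiv1$ and all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{l:ex} and Theorem \ref{t:up} show that (i) implies (ii).

Assume (ii), and let $\sigma\equiv1$ and $\norm\alpha_q=1$. Since $|Vx|\le\alpha$ for $x\in B$, we have $M(\eps)\le\eps^{-q}$. Admissible pairs therefore satisfy $1\le m/l\le(\eps l)^{-q}$. So $h_1(\eps)\le(1+q)/\eps$, and (iii) follows.

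Now assume (iii) and suppose that the treewidth is unbounded. By the theorem of Robertson and Seymour \cite{RS}, every planar graph is a minor of all graphs of sufficiently large treewidth. A minor of maximal degree at most three occurs as a subdivided subgraph \cite[Chapter 1]{Di}. Apply this to the planar graph with vertices $(i,j)^\pm$, $0\le i,j<N$, and directed edges
\[
(i,j)^-\to(i,j)^+,\qquad(i,j)^+\to(i+1,j)^-,\qquad(i,j)^+\to(i,j+1)^- .
\]
A subdivision of it belongs to $\cG$. The orientation generates a partial order with cover graph in $\cG$, in which the points $(i,j)^+$ form the grid $\{0,\dots,N-1\}^2$ with the product order. Let $\alpha=N^{-2/q}$ on the grid, and let $\alpha$ be so small elsewhere that $\norm\alpha_q\le2$. Denote by $\Sigma$ the unweighted summation operator on the grid, and by $L_1,L_2$ the spaces for the uniform probability there. Restricting to the grid, we get
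\begin{equation}\label{grid}
e_n(\Sigma:\ell_1\to L_1)\le2K/n\qquad\text{for all $n$ and }N.
\end{equation}

We refute \eqref{grid} by a discrete version of the known lower bound for classes of mixed smoothness, cf.\ \cite[Section 6]{DTU}. The functions $u_a(i)=\sqrt2\sin(\pi ai/N)$, $1\le a<N$, are orthonormal for the uniform probability on $\{0,\dots,N-1\}$, and $u_a(N)=0$. The differences
\[
u_a(i)-u_a(i+1)=-2\sqrt2\,\sin\frac{\pi a}{2N}\,\cos\frac{\pi a(i+1/2)}N
\]
are orthogonal, with norms at most $\pi a/N$. Let $\nu\ge cN\log N$ be the number of pairs $(a,b)$ with $ab<N$. For $\xi\in\R^\nu$ put $f_\xi=\sum_{ab<N}\xi_{ab}\,u_a\otimes u_b$. Taking mixed differences, we find that $f_\xi=\Sigma x$ with
\[
\norm x_{\ell_1}\le N^2\norm x_{L_2}\le\pi^2N\norm\xi_2 .
\]

Let $\xi$ be a standard Gaussian vector. The variance of $f_\xi$ at a point is at most $4\nu$, and its average over the grid is $\nu$. By symmetry, for every function $g$,
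\[
\mathbb E\norm{f_\xi-g}_{L_1}\ge\mathbb E\norm{f_\xi}_{L_1}\ge\sqrt{2/\pi}\cdot\sqrt\nu/2\ge\sqrt\nu/3 .
\]
The map $\xi\mapsto\norm{f_\xi-g}_{L_1}$ is $1$--Lipschitz. Gaussian concentration shows that it is at most $\sqrt\nu/6$ with probability at most $e^{-\nu/72}$. On the other hand, $\norm\xi_2\le2\sqrt\nu$ with probability at least $3/4$. Thus at least $\frac34e^{\nu/72}$ balls of radius $1/(12\pi^2N)$ are needed to cover the image of the unit ball under $\Sigma$. For $n=\lfloor\nu/72\rfloor$ and large $N$ this gives $n\,e_n(\Sigma)\ge c\log N$, contrary to \eqref{grid}.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{s:open}

We have not described the entropy of arbitrary kernels. Theorems \ref{t:sharp} and \ref{t:poset} show that the function $M$ cannot do so: without a bound on the rank--width the upper estimate fails, even for product kernels on a grid. Three questions remain.

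\medskip\noindent
(1) The exponent in the factor $(2r)^C$ of Theorem \ref{t:det} has not been optimized, but some power of $r$ is needed. Let $p=1$, $q>1$ and $\theta=\min\{1/q',1/2\}$, and take a single block with $\rho_1=1$ from Theorem \ref{t:sharp}. Then $H(1/8)\ge r$ by a volume estimate, while $h_1\le1$ and Hadamard's inequality gives $\Lambda(\eps)\le\eps^{-1/\theta}$. So the factor is at least of order $r^\theta$. Is this the correct order?

\medskip\noindent
(2) We proved that the dependence on $r$ in \eqref{main} is optimal for $p=1$. We do not know the optimal dependence for other $p$.

\medskip\noindent
(3) Summation of fractional order is not covered, because \eqref{rank} fails for it. It would be interesting to know whether a version of Lemma \ref{l:comm} holds for kernels whose off--diagonal blocks are only well approximated by matrices of low rank.

\end{document}
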